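\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\Aset}{\mathcal{A}}
\newcommand{\Bset}{\mathcal{B}}
\newcommand{\Eset}{\mathcal{E}}
\newcommand{\Hset}{\mathcal{H}}
\newcommand{\Lset}{\mathcal{L}}
\newcommand{\Sset}{\mathcal{S}}
\newcommand{\Tset}{\mathcal{T}}

\title{The Arbitrarily Varying Channel with Colored Gaussian Noise at Fixed Error Probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the largest number of messages that can be sent with average error probability $\eps$ over the arbitrarily varying channel (AVC) with colored Gaussian noise, under input constraint $\Omega$ and state constraint $\Lambda$. Pereg and Steinberg showed that the capacity is a double water filling value $C$ if $\Omega>\Lambda$, and zero otherwise. We sharpen both cases of their theorem.

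First, we determine the dispersion $V$ and the third-order term. For every nonzero stationary noise whose autocorrelation satisfies $\sum_k|k|r_k^2<\infty$, the logarithm of the optimal random code size is $nC+\sqrt{nV}\,\Phi^{-1}(\eps)+\frac12\log n+O(1)$. Written in terms of the covariance eigenvalues, the expansion holds for every positive integrable spectral density.

Second, deterministic codes have the same expansion for every $\eps\in(0,1)$ if $\Omega>\Lambda$. They have it for $\Omega\leq\Lambda$ as well, provided that $\eps>J/(J+1)$, where $J=\lfloor\Lambda/\Omega\rfloor$.

Finally, we show that for $\Omega\leq\Lambda\leq2\Omega$ the $\eps$-capacity jumps from zero to $C$ at $\eps=\frac12$. For large $\Lambda/\Omega$, the transition takes place at success probability $(1+o(1))\Omega/\Lambda$.
\end{abstract}

\section{Introduction}
The arbitrarily varying channel (AVC) of Blackwell \emph{et al.} \cite{BBT} models communication against a jammer who knows the code but not the message. Its capacity depends on whether the encoder and the decoder share randomness, because a jammer can imitate the codewords of a deterministic code \cite{CN88}. For white Gaussian noise, the random code capacity is due to Hughes and Narayan \cite{HN87}. Csisz\'ar and Narayan \cite{CN91} proved that deterministic codes achieve it when the input power $\Omega$ exceeds the jamming power $\Lambda$, and achieve no positive rate otherwise. For parallel Gaussian channels, Hughes and Narayan \cite{HN88} obtained the random code capacity by double water filling. Pereg and Steinberg \cite{PS} then determined both capacities for colored noise. Their theorem is our starting point.

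At a fixed error probability, much more is known when there is no jammer. The dispersion of the white Gaussian channel was found by Hayashi \cite{Hayashi} and by Polyanskiy \emph{et al.} \cite{PPV}; see \cite{PPV09} for parallel channels and colored noise. Tan and Tomamichel \cite{TT15} showed that the third-order term is $\frac12\log n$ for white noise. They also noted a gap between the known third-order bounds for parallel channels. Scarlett \emph{et al.} \cite{STD} found the dispersion of nearest neighbor decoding in non-Gaussian noise. With a jammer, the closest work is by Kosut and Kliewer \cite{KK}, who gave second-order bounds for finite alphabets and $\eps<\frac12$. Under non-symmetrizability and uniqueness conditions, their bounds agree up to a multiple of $\log n$ that grows with the alphabet sizes. We know of no earlier determination of the dispersion of a Gaussian AVC, even for white noise.

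When the jammer can imitate codewords, list decoding remains possible. Hosseinigoki and Kosut \cite{HK} showed, for white noise, that lists of size larger than $\Lambda/\Omega$ achieve the random code capacity. Boche \emph{et al.} \cite{BSP} applied list decoding to the $\eps$-capacity of finite AVCs.

This paper has three parts. We first determine the logarithm of the optimal random code size up to a bounded term. We then show that deterministic codes lose only a bounded number of nats. This holds in the whole region $\Omega>\Lambda$, and above an explicit error threshold in the region $\Omega\leq\Lambda$. In the last part, we locate the transition of the $\eps$-capacity, exactly for $\Lambda\leq2\Omega$ and asymptotically as $\Lambda/\Omega\to\infty$. The proofs do not use the capacity theorem of \cite{PS}.

The analysis starts from the random coding union bound and the meta-converse \cite{PPV}. With colored noise, either player can change the variance of the information density by moving power between frequencies. We answer this with a one-parameter family of Gaussian reference measures, chosen so that the resulting change in the mean outweighs the change in the variance. The family is weighted on a grid of mesh $n^{-1/2}$, an idea of Tomamichel and Tan \cite{TT13}. For deterministic codes we use concentration over the codebook, as in \cite{CN88,KK}. To this we add a decoder that exposes imitated codewords by canceling them.

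\section{Definitions and Related Work}
\subsection{Notation}
Logarithms are natural, $[1:n]=\{1,\ldots,n\}$, and $\Phi$ is the standard normal cdf. We write $\phi_v$ for the density of independent centered Gaussian variables with variances $v=(v_i)$. The letters $c$ and $\kappa$ denote small and large positive constants, which may change from one occurrence to the next. Unless stated otherwise, they depend only on the parameters $\Omega,\Lambda,\nu,\eps$ below, as do the constants in $O(\cdot)$ and $\asymp$. The blocklength $n$ is assumed to exceed such a constant.

\subsection{Channel Description}
The channel is
\begin{equation}
Y=x+s+Z\in\mathbb{R}^n,\qquad \norm{x}^2\leq n\Omega,\qquad\norm{s}^2\leq n\Lambda,
\end{equation}
where $\Omega,\Lambda>0$ and $Z\sim\mathcal{N}(0,K)$. The covariance matrix is arbitrary, and may be singular, subject to $\tr K\leq n\nu$. Both constraints are rotation invariant, so we work in a basis where $K=\mathrm{diag}(\sigma_1^2,\ldots,\sigma_n^2)$. We put
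\[
\lambda=\Lambda/\Omega,\qquad J=\lfloor\lambda\rfloor .
\]
For \emph{stationary} noise with an integrable power spectral density $\Psi$, the $\sigma_i^2$ are the eigenvalues of the Toeplitz matrix $(r_{i-j})$, where $r_k=\frac1{2\pi}\int_{-\pi}^{\pi}\Psi(\omega)e^{\ii k\omega}d\omega$. In this case $\nu=r_0$.

\subsection{Coding}
\begin{definition}
A deterministic code consists of $M$ codewords that satisfy the input constraint, and a decoding function $\mathbb{R}^n\to[1:M]$. A random code is a random choice of such a code, known to the encoder and the decoder but not to the jammer. A code has error $\eps$ if, for every state with $\norm{s}^2\leq n\Lambda$, a uniformly distributed message is decoded incorrectly with probability at most $\eps$. The largest size of a code with error $\eps$ is denoted by $M(n,\eps)$ for deterministic codes, and by $M^\star(n,\eps)$ for random codes. For stationary noise, the $\eps$-capacity is $\mathbb{C}_\eps=\liminf_n\frac1n\log M(n,\eps)$.
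\end{definition}
Every realization of a random code must meet the input constraint. In \cite{PS}, the power is averaged over the shared randomness. At fixed $\eps$, that convention would let the sender gain rate by occasionally staying silent.

\subsection{Related Work}
The double water filling allocation of \cite{HN88} is
\begin{equation}
N_i=[\beta-\sigma_i^2]_+,\qquad v_i=\sigma_i^2+N_i,\qquad P_i=[\alpha-v_i]_+,
\end{equation}
where the levels $\beta<\alpha$ are set by $\sum_iN_i=n\Lambda$ and $\sum_iP_i=n\Omega$. Define
\begin{equation}\label{eq:CV}
C_n=\frac1{2n}\sum_{i=1}^n\log\Big(1+\frac{P_i}{v_i}\Big),\qquad
V_n=\frac1{n\alpha^2}\sum_{i=1}^n\Big[P_iv_i+\frac{P_i^2}{2}\Big(1-\frac{N_i^2}{v_i^2}\Big)\Big].
\end{equation}
For stationary noise, define $\beta_\infty,\alpha_\infty,C,V$ by the same formulas, with $\sigma_i^2$ replaced by $\Psi(\omega)$ and $\frac1n\sum_i$ replaced by $\frac1{2\pi}\int_{-\pi}^\pi d\omega$.

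\begin{theorem}[see \cite{PS}]\label{th:PS}
Let $\Psi$ be bounded. For vanishing error probability, the random code capacity is $C$. The deterministic code capacity is $C$ if $\Omega>\Lambda$, and zero otherwise.
\end{theorem}

\section{Main Results -- Third-Order Expansion}
\subsection{Random Codes}
Let
\begin{equation}
R_n(\eps)=nC_n+\sqrt{nV_n}\,\Phi^{-1}(\eps),\qquad B_n=\sum_{i=1}^nN_i^2\sigma_i^4 .
\end{equation}

\begin{theorem}\label{th:rand}
For all $\Omega,\Lambda>0$, all $\eps\in(0,1)$, and every $K$ with $\tr K\leq n\nu$,
\begin{equation}\label{eq:main}
\tfrac12\log n-\kappa\;\leq\;\log M^\star(n,\eps)-R_n(\eps)\;\leq\;\tfrac12\log n+\tfrac12\log\frac{n}{1+B_n}+\kappa .
\end{equation}
\end{theorem}
Theorem~\ref{th:rand} is proved in Appendix~\ref{app:rand}, using the lemmas of Appendix~\ref{app:aux}. The second-order term is thus exact for every covariance. The two bounds agree up to a constant when $B_n\asymp n$, which holds, for instance, for any fixed Gaussian product channel with positive noise variances. The next example shows that the term with $B_n$ cannot be removed.

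\begin{example}\label{ex:sing}
Let $n$ be even, let half of the eigenvalues be $0$ and half be $2$, and take $\Lambda=\frac12$, $\Omega=\frac32$. Then $B_n=0$ and $\log M^\star(n,\eps)=R_n(\eps)+\log n+O(1)$. The derivation is in Appendix~\ref{app:ex}.
\end{example}

\subsection{Deterministic Codes}
\begin{theorem}\label{th:det}
If $J/(J+1)<\eps<1$, then \eqref{eq:main} holds with $M(n,\eps)$ in place of $M^\star(n,\eps)$. In particular, it holds for every $\eps\in(0,1)$ when $\Omega>\Lambda$.
\end{theorem}
Theorem~\ref{th:det} is proved in Appendix~\ref{app:det}. Guessing from a list of size $J+1$ with list error $\eps'$ would give success probability $(1-\eps')/(J+1)$, which is not enough for the second-order term. We show that the jammer has to choose between two attacks. If it imitates a codeword, the receiver can cancel that codeword, and the true message is in the list with probability close to one. If it does not, the receiver has no need to guess. The error is therefore the maximum of the two contributions.

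\subsection{The Expansion in the Frequency Domain}
For stationary noise, let $D_n=\sum_{k\in\mathbb{Z}}\min(|k|,n)\,r_k^2$. The constants in this subsection may depend on $\Psi$.

\begin{theorem}\label{th:spec}
Let $M_n=M^\star(n,\eps)$ with $\eps\in(0,1)$, or let $M_n=M(n,\eps)$ with $J/(J+1)<\eps<1$.
\begin{enumerate}
\item For every integrable $\Psi$, we have $C_n\to C$ and $V_n\to V$. If $0<\Psi<\beta_\infty$ on a set of positive measure, and in particular if $\Psi>0$ almost everywhere, then $\log M_n=R_n(\eps)+\frac12\log n+O(1)$.
\item If $\Psi$ is square integrable, then $\log M_n=nC+\sqrt{nV}\,\Phi^{-1}(\eps)+O(D_n+\log n)$.
\item If $r_0>0$ and $\sum_k|k|r_k^2<\infty$, then
\begin{equation}\label{eq:spec}
\log M_n=nC+\sqrt{nV}\,\Phi^{-1}(\eps)+\tfrac12\log n+O(1).
\end{equation}
\end{enumerate}
\end{theorem}
Theorem~\ref{th:spec} is proved in Appendix~\ref{app:spec}. Part 3 includes white noise, all stable ARMA noises, and some unbounded densities. Boundedness of $\Psi$ alone does not imply \eqref{eq:spec}.

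\begin{example}\label{ex:jump}
Let $\Psi(\omega)=\frac12$ for $|\omega|\leq\frac\pi2$ and $\Psi(\omega)=2$ otherwise, and take $\Lambda=\frac14$. Part 1 applies, but $n(C-C_n)\asymp\log n$, and \eqref{eq:spec} fails. The derivation is in Appendix~\ref{app:ex}.
\end{example}

\section{Main Results -- The $\eps$-Capacity}
\subsection{Capacity Theorem}
\begin{theorem}\label{th:eps}
Let the noise be stationary with an integrable spectral density, and let $\eps\in(0,1)$.
\begin{enumerate}
\item If $\lambda<1$, then $\mathbb{C}_\eps=C$.
\item If $1\leq\lambda\leq2$, then $\mathbb{C}_\eps=0$ for $\eps<\frac12$, and $\mathbb{C}_\eps=C$ for $\eps>\frac12$.
\item If $\lambda>2$, then $\mathbb{C}_\eps=C$ for $\eps>1-1/\lceil\lambda\rceil$, and $\mathbb{C}_\eps=0$ for
\[
\eps<\max\Big\{\frac12,\;1-\frac{1+\kappa_1\lambda^{-1/9}}{\lambda}\Big\},
\]
where $\kappa_1$ is an absolute constant.
\end{enumerate}
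In each of the zero capacity cases, $M(n,\eps)$ is bounded in $n$.
\end{theorem}
Theorem~\ref{th:eps} is proved in Appendix~\ref{app:eps}. At an integer ratio $\lambda=J\geq2$, the jammer has exactly the power of $J$ codewords, so one might expect the threshold $J/(J+1)$. The theorem shows that this is false. The sender can attach a weak tag that the jammer cannot afford to imitate $J$ times. Short tags were used by Langberg \cite{Langberg} to select from a list with the help of a secret key. Here there is no key.

\subsection{Discussion}
The dispersion can be rewritten as
\[
V_n=\frac1{2n}\sum_{i=1}^n\Big(1-\frac{v_i^2}{(v_i+P_i)^2}\Big)-\frac{(\alpha-\beta)^2}{2\alpha^2\beta^2}\cdot\frac1n\sum_{i=1}^nN_i^2 .
\]
The first term is the dispersion of the Gaussian channel with noise variances $v_i$, which has the same capacity as the AVC. Hence, for $\eps<\frac12$, the best jammer is strictly less harmful at second order than Gaussian noise with the same power allocation. The reason is that the energy of the jammer cannot fluctuate upward.

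Three questions are left open. We do not determine $\mathbb{C}_{1/2}$ for $1\leq\lambda\leq2$, nor $\mathbb{C}_\eps$ between the two thresholds in part 3 of Theorem~\ref{th:eps}. Also, when $B_n=o(n)$, our bounds place the third-order term between $\frac12\log n$ and $\log n$, without identifying it in general.

\appendices
\section{Auxiliary Lemmas}\label{app:aux}
Let $\Aset=\{i:\sigma_i^2<\beta\}$ be the set of jammed coordinates. The water filling equations give
\begin{equation}\label{eq:levels}
\Lambda\leq\beta,\qquad\beta+\Omega\leq\alpha\leq\Omega+\Lambda+\nu,\qquad
\frac{n\Lambda}{\beta}\leq|\Aset|\leq\frac{n\Omega}{\alpha-\beta}.
\end{equation}
In particular, $C_n\asymp V_n\asymp1$ and $|\Aset|\asymp n$. Put $h_i=P_i/(2\alpha v_i)$ and $h=(\alpha-\beta)/(2\alpha\beta)$. Then $h_i\leq h$, with equality on $\Aset$.

Let $\xi$ be a standard Gaussian vector of dimension at most $2n$. Given weights $0\leq p_j\leq\kappa$ with $\sum_jp_j\geq cn$, define
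\[
U=\sum_jp_j(\xi_j^2-1),\qquad\Sset=\{-2\leq U\leq-1\}.
\]
We write $\E_0$ and $\Var_0$ for moments \emph{without} conditioning on the shell $\Sset$. A polynomial $F=f+\ip{a}{\xi}+\xi^TB\xi$ is \emph{regular} if $\norm{a}^2\leq\kappa n$ and $B$ is symmetric with operator norm at most $\kappa$. Let
\[
\tau(F)=\min_{b\in\mathbb{R}}\sqrt{\Var_0(F-bU)}.
\]
This is a seminorm, and $\tau(F)^2\leq\norm{a}^2+2\tr B^2\leq\kappa n$. In the following lemmas, the constants in the conclusions depend only on those in the hypotheses.

\begin{lemma}\label{le:shell}
We have $\Pr(\Sset)\asymp n^{-1/2}$. For regular $F$ and $t>0$,
\begin{equation}\label{eq:tail}
\Pr(|F-\E_0F|\geq t\mid\Sset)\leq\kappa\sqrt n\,e^{-c\min(t,\,t^2/n)}.
\end{equation}
If also $\tau(F)^2\geq cn$, then
\begin{equation}\label{eq:BE}
\sup_t\Big|\Pr(F\leq t\mid\Sset)-\Phi\Big(\frac{t-\E_0F}{\tau(F)}\Big)\Big|\leq\frac{\kappa}{\sqrt n}.
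\end{equation}
\end{lemma}
\begin{proof}
Assume that $\E_0F=0$. Let $\chi(r,t)=\E_0e^{\ii(rU+tF)}$ and $G=r\,\mathrm{diag}(p)+tB$. For $|r|,|t|\leq c_0$, where $c_0$ is a small constant,
\begin{equation}\label{eq:series}
\log\chi(r,t)=\sum_{k\geq2}\frac{(2\ii)^k}{2k}\tr G^k-\frac{t^2}2\sum_{k\geq0}(2\ii)^ka^TG^ka .
\end{equation}
For all $r,t$, we have $|\chi(r,t)|\leq\det(I+4G^2)^{-1/4}$. At least $cn$ of the weights exceed $c$, so Weyl's inequality gives
\begin{equation}\label{eq:decay}
|\chi(r,t)|\leq(1+cr^2)^{-cn}\qquad\text{if }|t|\leq c|r| .
\end{equation}
By \eqref{eq:series}, $\log\chi(r,0)=-\frac12r^2\Var_0U+O(n|r|^3)$, and $\Var_0U\asymp n$. Fourier inversion and \eqref{eq:decay} show that the density of $U$ on $[-2,-1]$ is $(1+o(1))(2\pi\Var_0U)^{-1/2}$. This proves the first claim. The Hanson--Wright inequality \cite{RV} and the Gaussian tail bound give $\Pr(|F|\geq t)\leq4e^{-c\min(t,t^2/n)}$. Dividing by $\Pr(\Sset)$ yields \eqref{eq:tail}.

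The minimizer $b$ in the definition of $\tau=\tau(F)$ is $O(1)$. Subtracting $bU$ thus changes $F$ by $O(1)$ on $\Sset$, which affects \eqref{eq:BE} by $O(n^{-1/2})$. We may therefore assume that $F$ is uncorrelated with $U$. Then \eqref{eq:series} gives
\[
\log\chi(r,t)=\log\chi(r,0)-\tfrac12\tau^2t^2+O\big(n|t|(r^2+t^2)\big).
\]
For $|r|\leq c_0$ and $|t|\leq t_0$, with a sufficiently small constant $t_0$, it follows that
\[
|\chi(r,t)-\chi(r,0)e^{-\tau^2t^2/2}|\leq\kappa n|t|(r^2+t^2)e^{-cn(r^2+t^2)} .
\]
Now $\E_0[e^{\ii tF}1_\Sset]=\frac1{2\pi}\int\chi(r,t)\int_{-2}^{-1}e^{-\ii ru}du\,dr$. Using \eqref{eq:decay} for $|r|>c_0$, we obtain
\[
e(t):=\big|\E[e^{\ii tF}\mid\Sset]-e^{-\tau^2t^2/2}\big|\leq\kappa|t|e^{-cnt^2}+e^{-cn},\qquad|t|\leq t_0 .
\]
For $|t|\leq n^{-2}$ we use instead $e(t)\leq\kappa n|t|$, which holds because $\E[|F|\mid\Sset]\leq\kappa n$. By Esseen's smoothing inequality \cite{Petrov}, the left side of \eqref{eq:BE} is at most $\kappa\int_{-t_0}^{t_0}e(t)|t|^{-1}dt+\kappa/(t_0\tau)\leq\kappa/\sqrt n$.
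\end{proof}

\begin{lemma}\label{le:anti}
Let $X$ have independent Gaussian coordinates, with arbitrary means $m_i$ and variances $w_i\leq\kappa$.
\begin{enumerate}
\item The variable $\norm{X}^2$ falls in any unit interval with probability at most $\kappa(1+\sum_iw_i^2)^{-1/2}$.
\item Let $F=\sum_i(a_iX_i^2+b_iX_i)$. If at least $cn$ indices satisfy $w_i\geq c$ and $|b_i|\geq c$, then the pair $(\norm{X}^2,F)$ has a density bounded by $\kappa/n$.
\end{enumerate}
\end{lemma}
\begin{proof}
A Gaussian integral gives $|\E e^{\ii(uX_i^2+u'X_i)}|=\psi\big(w_iu,\sqrt{w_i}(2m_iu+u')\big)$, where
\[
\psi(p,q)=(1+4p^2)^{-1/4}\exp\Big(-\frac{q^2}{2(1+4p^2)}\Big).
\]
By Esseen's concentration inequality \cite{Petrov}, the probability in part 1 is at most $\kappa\int_{-1}^1|\E e^{\ii r\norm{X}^2}|dr\leq\kappa\int_{-1}^1e^{-cr^2\sum_iw_i^2}dr$. This proves part 1.

For the characteristic function of the pair at $(r,t)$, take $u=r+ta_i$ and $u'=tb_i$. The linear map $(r,t)\mapsto(p,q)$ has determinant $w_i^{3/2}b_i$. Keep only the $k\geq cn$ factors given by the hypothesis. By H\"older's inequality, the $L^1$ norm of the characteristic function is at most
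\[
\kappa\iint\psi^k\,dp\,dq=\kappa\sqrt{2\pi/k}\int(1+4p^2)^{\frac12-\frac k4}dp\leq\kappa/n .
\]
Fourier inversion proves part 2.
\end{proof}

The next lemma is used against the jammer in the direct part, and against the sender in the converse.

\begin{lemma}\label{le:tilt}
Let $F_\theta$, $|\theta|\leq\theta_0$, be regular polynomials. Suppose that for some $\Delta$ with $|\Delta|\leq\kappa$,
\[
\tau(F_0)^2=n(V_n+\Delta),\qquad\Var_0(F_\theta-F_0)\leq\kappa n\theta^2,\qquad\E_0F_\theta\geq n\theta\Delta-\kappa n\theta^2 .
\]
Then there is an integer $k$, with $|k|\leq\theta_0\sqrt n$, such that
\[
\Pr\big(F_{k/\sqrt n}-|k|\leq z\sqrt{nV_n}+T\;\big|\;\Sset\big)\leq\Phi(z)+\kappa/\sqrt n
\]
whenever $|z|\leq|\Phi^{-1}(\eps)|+1$ and $T$ is independent of $\xi$ with $\E|T|\leq2$.
\end{lemma}
\begin{proof}
Let $u=\sqrt n|\Delta|$. Obtain $k$ by rounding $c_1\sqrt n\Delta$ toward zero, where $c_1$ is a small constant, and let $\theta=k/\sqrt n$. Then $\E_0F_\theta\geq|k|u/2$ and $c_1u-1\leq|k|\leq c_1u$. Since $\tau$ is a seminorm, we get
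\[
\E_0F_\theta-|k|\geq cu^2-\kappa,\qquad|\tau(F_\theta)-\sqrt{nV_n}|\leq\kappa u .
\]
If $\tau(F_\theta)\geq\frac12\sqrt{nV_n}$, apply \eqref{eq:BE} conditionally on $T$. The argument of $\Phi$ is at most
\[
z+\frac{T+\kappa u-cu^2+\kappa}{\tau(F_\theta)}\leq z+\frac{\kappa(|T|+1)}{\sqrt n},
\]
and the claim follows. Otherwise $u\geq c\sqrt n$, so $\E_0F_\theta-|k|\geq cn$. The probability is then $O(1/n)$, by \eqref{eq:tail} and Markov's inequality for $|T|$.
\end{proof}

\section{Proof of Theorem~\ref{th:rand}}\label{app:rand}
Throughout, $T$ is an independent exponential variable of mean one, and $\theta_0$ is a small constant.

\subsection{Achievability Proof}
On the coordinates with $\sigma_i^2\geq\alpha$, we send zero and ignore the output. After deleting them, $P_i+v_i=\alpha$ for every $i$.

\emph{Codebook Generation:} Draw $X(1),\ldots,X(M)$ independently from $\phi_P$, conditioned on $-2\leq\norm{X}^2-n\Omega\leq-1$. This is the shell $\Sset$ of Appendix~\ref{app:aux}, where $\xi$ is the standardized version of $(X,Z)$.

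\emph{Encoding:} Let $[\,\cdot\,]$ round every coordinate down to a multiple of $n^{-3}$. Transmit $[X(m)]$, which satisfies the input constraint. The receiver also rounds, so from now on
\[
Y=[X(m)]+[s+Z].
\]
Rounding is only needed in Appendix~\ref{app:det}. It moves the output by at most $2n^{-5/2}$. Outside the event $\norm{Z}>n$, whose probability is at most $e^{-cn}$, it changes every decoding statistic in this appendix and the next by less than one.

\emph{Decoding:} Let $g_i=2(v_i^2+P_i\sigma_i^2)/(\alpha+v_i)$, which is bounded, and define
\[
\imath_\theta(x,y)=\log\frac{\phi_{v+\theta g}(y-x)}{\phi_{\alpha+\theta g}(y)},\qquad
q(x,y)=\max_{k\in\mathbb{Z},\,|k|\leq\theta_0\sqrt n}\big(\imath_{k/\sqrt n}(x,y)-|k|\big).
\]
Choose a message that maximizes $q(X(m),Y)$.

\emph{Analysis of Probability of Error:} Fix $s$, and let $e_i=s_i^2-N_i$, so that $\sum_i|e_i|\leq2n\Lambda$. Put $F_\theta=\imath_\theta(X,X+s+Z)-nC_n$. These polynomials are regular. Their coefficients are Lipschitz in $\theta$, and $\Var_0(F_\theta-F_0)\leq\kappa n\theta^2$. With $W=s+Z$,
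\[
F_0=\frac{\norm{X}^2}{2\alpha}+\frac{\ip XW}{\alpha}-\sum_ih_iW_i^2 .
\]
The three terms are uncorrelated, hence
\begin{equation}\label{eq:var}
\tau(F_0)^2=\sum_i\Big[\frac{P_i(s_i^2+\sigma_i^2)}{\alpha^2}+h_i^2(2\sigma_i^4+4\sigma_i^2s_i^2)\Big]=n(V_n+\Delta),\qquad
n\Delta=\sum_i\Big(\frac{P_i}{\alpha^2}+4h_i^2\sigma_i^2\Big)e_i .
\end{equation}
The mean is given by
\[
nC_n+\E_0F_\theta=\frac12\sum_i\Big[\log\frac{\alpha+\theta g_i}{v_i+\theta g_i}+\frac{\alpha+e_i}{\alpha+\theta g_i}-\frac{v_i+e_i}{v_i+\theta g_i}\Big].
\]
In particular,
\begin{equation}\label{eq:mean}
\E_0F_0=-\sum_ih_ie_i\geq h(n\Lambda-\norm{s}^2)\geq0 .
\end{equation}
The derivative of the mean at $\theta=0$ is $\frac12\sum_ig_i(v_i^{-2}-\alpha^{-2})e_i$, which equals $n\Delta$ by the choice of $g_i$. The second derivative is $O(n)$. Thus Lemma~\ref{le:tilt} applies.

Call $y$ \emph{spread} if $|y_i|\geq\sqrt\Omega/10$ for at least half of the indices $i\in\Aset$. Before conditioning on $\Sset$, the variables $X_i+s_i+Z_i$, $i\in\Aset$, are independent Gaussians of variance at least $\Omega$. By Hoeffding's inequality and Lemma~\ref{le:shell}, $Y$ is spread with probability at least $1-e^{-cn}$.

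Let $\bar X$ be an independent codeword. For fixed $y$, the function $x\mapsto\phi_P(x)e^{\imath_\theta(x,y)}$ is a product Gaussian density, with variances $P_i(v_i+\theta g_i)/(\alpha+\theta g_i)$. Denoting its expectation by $\E_y$, we have
\begin{equation}\label{eq:change}
\Pr(\imath_\theta(\bar X,y)\geq t)=\frac{\E_y\big[e^{-\imath_\theta}1\{\imath_\theta\geq t\}1_\Sset\big]}{\Pr(\Sset)}\leq\kappa\sqrt n\,e^{-t}.
\end{equation}
The coefficient of $x_i$ in $\imath_\theta$ is $y_i/(v_i+\theta g_i)$. If $y$ is spread, part 2 of Lemma~\ref{le:anti} therefore bounds the numerator by $\kappa e^{-t}/n$. Summing over $k$ gives a constant $\kappa_0$ such that
\begin{equation}\label{eq:false}
\Pr(q(\bar X,y)\geq t)\leq\kappa_0e^{-t}/\sqrt n\qquad\text{for all $t$ and all spread $y$.}
\end{equation}

Set $\gamma=nC_n+z\sqrt{nV_n}$ and $M=\lfloor\sqrt n\,e^\gamma/\kappa_0\rfloor$. When $Y$ is spread, the contribution to the error probability is at most
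\begin{align}
&\Pr(q(X,Y)<\gamma)+M\Pr\big(Y\text{ spread},\;q(\bar X,Y)\geq q(X,Y)\geq\gamma\big)\nonumber\\
&\qquad\leq\E\min\{1,e^{\gamma-q(X,Y)}\}=\Pr(q(X,Y)\leq\gamma+T)\leq\Phi(z)+\kappa/\sqrt n .\label{eq:rcu}
\end{align}
The last step is Lemma~\ref{le:tilt}, with $T+1$ to allow for rounding. Choose $\Phi(z)=\eps-\kappa_2/\sqrt n$, where $\kappa_2$ is a large constant. The error is then at most $\eps$ for every state, and $\log M=R_n(\eps)+\frac12\log n+O(1)$. \qed

\subsection{Converse Proof}
Lower every $\sigma_i^2>\alpha$ to $\alpha$. This leaves $C_n,V_n,B_n$ unchanged. It cannot decrease $M^\star(n,\eps)$, because the receiver can add the missing noise. Again $P_i+v_i=\alpha$ for every $i$.

Let the jammer draw $S\sim\mathcal{N}(0,\mathrm{diag}(N_i))$, conditioned on $\Sset=\{-2\leq\norm{S}^2-n\Lambda\leq-1\}$, and put $W=S+Z$. Now $\xi$ is the standardized version of $(S,Z)$. Without the conditioning, $W$ has density $\phi_v$, and given $W$ the $S_i$ are independent Gaussians with variances $N_i\sigma_i^2/\beta$. By Bayes' rule and Lemmas~\ref{le:shell} and~\ref{le:anti}, the density $p$ of $W$ given $\Sset$ satisfies
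\[
p(w)=\phi_v(w)\frac{\Pr(\Sset\mid W=w)}{\Pr(\Sset)}\leq\Gamma\phi_v(w),\qquad\Gamma=\kappa\sqrt{\frac n{1+B_n}} .
\]

Fix a codeword $x$. Put $e_i=x_i^2-P_i$ and $n\Delta=\sum_iv_ie_i/\alpha^2$, and let
\[
\jmath_\theta=\log\frac{\phi_v(W)}{\phi_{\alpha+2\theta v}(x+W)} .
\]
Since $\sum_ie_i\leq0$ and $\sum_i|e_i|\leq2n\Omega$, Taylor expansion gives
\[
\E_0\jmath_\theta=\frac12\sum_i\Big[\log\frac{\alpha+2\theta v_i}{v_i}+\frac{\alpha+e_i}{\alpha+2\theta v_i}-1\Big]\leq nC_n-n\theta\Delta+\kappa n\theta^2 .
\]
Since $S$ is supported on $\Aset$, where $h_i=h$,
\[
\jmath_0+h\norm{S}^2=\text{const}+\frac{\ip xW}{\alpha}-\sum_ih_i(2S_iZ_i+Z_i^2).
\]
The right side is uncorrelated with $\norm{S}^2$. Its variance is $\sum_i[x_i^2v_i/\alpha^2+2h_i^2(v_i^2-N_i^2)]=n(V_n+\Delta)$. As before, $\jmath_\theta$ is regular and $\Var_0(\jmath_\theta-\jmath_0)\leq\kappa n\theta^2$. Apply Lemma~\ref{le:tilt} to $F_\theta=nC_n-\jmath_\theta$ and $-T$. With $\gamma=nC_n-z\sqrt{nV_n}$, it gives an integer $k=k(x)$ such that
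\begin{equation}\label{eq:conv}
\Pr\big(\jmath_{k/\sqrt n}+|k|\geq\gamma+T\;\big|\;\Sset\big)\leq\Phi(z)+\kappa/\sqrt n .
\end{equation}

Let $Q=\sum_{|k|\leq\theta_0\sqrt n}e^{-|k|}\phi_{\alpha+2kv/\sqrt n}$, so that $\int Q\leq3$. A random code with error $\eps$ has a realization whose error against this jammer is at most $\eps$. Its decoding sets are disjoint, hence
\[
1-\eps\leq\frac{3\Gamma e^\gamma}M+\max_{\norm{x}^2\leq n\Omega}\int\big[p(y-x)-\Gamma e^\gamma Q(y)\big]_+dy .
\]
The integral is at most $\E\big([1-e^{\gamma-|k|-\jmath_{k/\sqrt n}}]_+\mid\Sset\big)$, which is the probability in \eqref{eq:conv}. Choose $z$ so that the right side of \eqref{eq:conv} equals $1-\eps-n^{-1/2}$. Then $M\leq3\Gamma\sqrt n\,e^\gamma$ and $\gamma=R_n(\eps)+O(1)$. This is the upper bound in \eqref{eq:main}. \qed

\section{Proof of Theorem~\ref{th:det}}\label{app:det}
The converse follows from $M(n,\eps)\leq M^\star(n,\eps)$. For the direct part, we keep the ensemble, the rounding, and the values of $M$ and $\gamma$ from the achievability proof in Appendix~\ref{app:rand}. In particular, $M=e^{nC_n+O(\sqrt n)}$.

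\subsection{Reduction to Finitely Many States}
The state enters only through the law of $[s+Z]$. Let $\psi_i(t)=\sum_a\Pr(t+Z_i\geq a)$, where $a$ runs over $n^{-3}\mathbb{Z}\cap[-n,n]$. Classify the admissible states by the integers $\lfloor n^3\psi_i(s_i)\rfloor$. There are at most $(3n^7)^n$ classes.

Every term of $\psi_i$ is monotone in $t$. For two states in one class, the absolute differences of these terms therefore sum to at most $n^{-3}$. Also $\Pr(|s_i+Z_i|\geq n)\leq e^{-cn}$. Summing over the coordinates, the two laws of $[s+Z]$ are within $1/n$ in total variation. From each class, choose a \emph{representative} whose squared norm is within one of the infimum over the class.

\subsection{Decoding Rule}
Fix a small $\delta\in(0,\Omega/8)$; constants may now depend on it. Two words are \emph{nearly orthogonal} if $|\ip x{x'}|\leq n\delta$. A word $x$ in the shell is \emph{heavy} for $s$ if $\ip xs\geq n(\Omega-2\delta)$. Let $\Hset(s)$ be the set of messages with heavy codewords. We need three properties of heavy words.

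First, if $k$ heavy words are pairwise nearly orthogonal, then the Cauchy--Schwarz inequality, applied to their sum and $s$, gives
\begin{equation}\label{eq:energy}
\norm{s}^2\geq\frac{nk(\Omega-2\delta)^2}{\Omega+(k-1)\delta}.
\end{equation}
As $(J+1)\Omega>\Lambda$, this forces $k\leq J$ when $\delta$ is small.

Second, a heavy word $x'$ satisfies $\norm{s-x'}^2\leq n(\Lambda-\Omega/2)$. With $\eta=h\Omega/4$, \eqref{eq:mean} gives
\begin{equation}\label{eq:cancel}
\E_0\,\imath_0(X,X+s+Z-x')\geq n(C_n+2\eta).
\end{equation}

Third, heavy words are rare. By \eqref{eq:levels}, $\Var_0\ip Xs\leq(\alpha-\beta)n\Lambda\leq n\beta\Omega$. Hence a random codeword is heavy with probability at most $\kappa\sqrt n\exp(-n(\Omega-2\delta)^2/(2\beta\Omega))$. On the other hand, $nC_n\leq\sum_i(P_i/(2\beta)-cP_i^2)\leq n(\Omega/(2\beta)-c)$, with $c$ independent of $\delta$. For small $\delta$, therefore,
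\begin{equation}\label{eq:rare}
M\Pr(X\text{ is heavy})\leq e^{-cn}.
\end{equation}

\begin{definition}[List decoder]
Given $y$, a word $x$ is a \emph{candidate} if $\ip xy\geq n(\Omega-\delta)$ and $\imath_0(x,y)\geq nC_n-n^{2/3}$. It is a \emph{helper} if $\imath_0(x,y)\geq nC_n-3n^{2/3}$. A message $l$ is \emph{confirmed} if $X(l)$ is a candidate and
\begin{equation}\label{eq:confirm}
\imath_0\big(X(l),\,y-X(j)\big)\geq n(C_n+\eta)
\end{equation}
for some helper $X(j)$ with $j\neq l$.

If some message is confirmed, then $\Lset(y)$ consists of the confirmed messages whose codewords are nearly orthogonal to those of all other confirmed messages. Otherwise, $\Lset(y)$ consists of one message that maximizes $q$ among the candidates, if there are any.
\end{definition}
The codewords in $\Lset(y)$ are always pairwise nearly orthogonal.

\subsection{Codebook Generation}
We use a moment bound of the kind familiar from subgraph counts \cite{JOR}.

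\begin{lemma}\label{le:count}
Let $X(1),\ldots,X(M)$ be i.i.d., and let $f$ be a function of $r\leq3$ words, with values in $[0,1]$. Put $a=M^{r-1}\E f(X(1),\ldots,X(r))$. Suppose that whenever $k\geq1$ of the arguments are fixed, the expectation of $f$ over the others is at most $bM^{k+1-r}$. Let $\Sigma=\frac1M\sum f(X(m_1),\ldots,X(m_r))$, where the sum is over distinct indices. Then
\[
\Pr\big(\Sigma>(1+\tfrac1n)(a+27n^9b)\big)\leq2^{-n^2}.
\]
\end{lemma}
\begin{proof}
Expand $\Sigma^p$ as a sum over $p$ tuples. Fix the first $p-1$ tuples and condition on their words. The last tuples that use only new indices contribute at most $a$ in total. There are at most $(rp)^r$ patterns of reused indices, and each contributes at most $b$. By induction, $\E\Sigma^p\leq(a+(rp)^rb)^p$. Apply Markov's inequality with $p=n^3$.
\end{proof}

\begin{lemma}\label{le:list}
For every $\eps\in(0,1)$ and every sufficiently small $\delta$, there is a codebook with $\log M=R_n(\eps)+\frac12\log n+O(1)$ such that each representative $s$ satisfies one of the following, where the probabilities are over the message $m$ and the noise.
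\begin{enumerate}
\item[(a)] $\Pr(\Lset(Y)=\{m\})\geq1-\eps+1/n$.
\item[(b)] With probability at least $1-\kappa/n$, we have $m\notin\Hset(s)$ and $m\in\Lset(Y)\subseteq\Hset(s)\cup\{m\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $s$, and let $\mu(x')=\E_0\,\imath_0(x',X+s+Z)$. For distinct messages $m,j,l$, where $m$ is sent, consider the following events.
\begin{itemize}
\item[$\Eset_1$:] $X(m)$ is heavy, or $X(m)$ is not a candidate, or $Y$ is not spread.
\item[$\Eset_2$:] $X(j)$ is heavy, and at least one of the following fails:
\[
|\ip{X(m)}{X(j)}|\leq n\delta,\qquad\imath_0(X(m),Y-X(j))\geq n(C_n+\eta),\qquad|\imath_0(X(j),Y)-\mu(X(j))|<n^{2/3}.
\]
\item[$\Eset_3$:] $X(l)$ is a non-heavy candidate, and $\imath_0(X(l),Y-X(m))\geq n(C_n+\eta)$.
\item[$\Eset_4$:] $X(l)$ is a non-heavy candidate, $X(j)$ is a helper, and \eqref{eq:confirm} holds.
\item[$\Eset_5$:] $q(X(m),Y)<\gamma$.
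\item[$\Eset_6$:] $Y$ is spread, $X(l)$ is a non-heavy candidate, and $q(X(l),Y)\geq q(X(m),Y)\geq\gamma$.
\end{itemize}
For each event, let $f$ be its probability over $Z$, as a function of the words involved. Then $\Sigma$ in Lemma~\ref{le:count} bounds the probability, over $m$ and $Z$, that the event occurs for some choice of the other messages. Call a quantity \emph{negligible} if it is at most $e^{-cn^{1/3}}$. We check that $b$ can be taken negligible for all six events, and that $a$ is negligible for the first four. Fixing all arguments only requires $b\geq1/M$, which settles $b$ for $\Eset_1$ and $\Eset_5$.

A fixed non-heavy word is a candidate with probability at most $p_1=e^{-cn}$ over $(X(m),Z)$, by \eqref{eq:tail}. By \eqref{eq:change}, an independent codeword is a helper for a given output with probability at most $p_2=\kappa\sqrt n\,e^{-nC_n+3n^{2/3}}$. It reaches $\imath_0\geq n(C_n+\eta)$ against a given vector with probability at most $p_3=\kappa\sqrt n\,e^{-n(C_n+\eta)}$. Note that $Mp_2=e^{o(n)}$ and $Mp_3\leq e^{-cn}$.

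For $\Eset_1$, $a$ is negligible by \eqref{eq:tail}, \eqref{eq:mean}, \eqref{eq:rare}, and the bound on spread outputs. For $\Eset_2$, \eqref{eq:rare} bounds both $a$ and the expectation with $X(m)$ fixed. With $X(j)$ fixed, the expectation is negligible by \eqref{eq:tail} and \eqref{eq:cancel}. For $\Eset_3$, we have $a\leq Mp_3$, and fixing $X(m)$ or $X(l)$ gives $p_3$ or $p_1$, respectively. For $\Eset_4$, we have $a\leq M^2p_2p_3$, and it suffices that $b$ exceed the following values:
\[
\begin{array}{c|cccccc}
\text{fixed words}&m&l&j&m,l&m,j&l,j\\\hline
\text{value}&Mp_2p_3&Mp_1p_2&Mp_3&p_2&p_3&p_1
\end{array}
\]
All of them are negligible. For $\Eset_6$, fixing $X(m)$ gives at most $\kappa_0e^{-\gamma}$ by \eqref{eq:false}, and fixing $X(l)$ gives at most $p_1$. Finally, the values of $a$ for $\Eset_5$ and $\Eset_6$ sum to at most $\Phi(z)+\kappa/\sqrt n$, by \eqref{eq:rcu}.

Since $6(3n^7)^n2^{-n^2}<1$, one codebook satisfies the bounds of Lemma~\ref{le:count} for all events and all representatives. For this codebook, $\Eset_1\cup\cdots\cup\Eset_4$ has probability at most $\kappa/n$. The union of all six events has probability at most $\eps-1/n$, provided that $\kappa_2$ is large.

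Outside $\Eset_1\cup\cdots\cup\Eset_4$, the word $X(m)$ is a non-heavy candidate that is nearly orthogonal to every heavy codeword. Moreover, every confirmed message lies in $\Hset(s)\cup\{m\}$. There are two cases, which depend only on $s$ and the codebook.

Suppose that $\mu(X(j))\geq nC_n-2n^{2/3}$ for some $j\in\Hset(s)$. Outside the first four events, $X(j)$ is then a helper and confirms $m$. This gives (b).

Otherwise, outside the first four events, no heavy codeword is a candidate, so only $m$ can be confirmed. If $m$ is confirmed, then $\Lset(Y)=\{m\}$. If it is not, then $\Lset(Y)=\{m\}$ unless $\Eset_5$ or $\Eset_6$ occurs. This gives (a).
\end{proof}

\subsection{Selection from the List}\label{app:select}
Fix the codebook of Lemma~\ref{le:list}. Attach to the messages independent labels $\zeta_m$, uniform on $[0,1)$. The decoder uses the fractional part of $\sum_{j\in\Lset(Y)}\zeta_j$ as the seed for a uniform choice from $\Lset(Y)$. Its output is arbitrary if the list is empty. Once the labels are fixed, this decoder is deterministic. For a representative of type (a), its error is at most $\eps-1/n$ for any labels.

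Consider a representative of type (b), and condition on the labels of $\Hset(s)$. For $m\notin\Hset(s)$, let $\pi_m$ be the probability over $Z$, when $m$ is sent, that $m\in\Lset(Y)\subseteq\Hset(s)\cup\{m\}$ and $m$ is chosen. This is a function of $\zeta_m$ alone, so the $\pi_m$ are independent. For each value of $Z$ that gives such a list, the seed is uniform, and $|\Lset(Y)|\leq J+1$ by \eqref{eq:energy}. Thus $\frac1M\sum_m\pi_m$ has mean at least $(1-\kappa/n)/(J+1)$. By Hoeffding's inequality, it falls $1/n$ below its mean with probability at most $e^{-2M/n^2}$.

Hence one choice of labels serves all representatives. Passing from a representative to any state in its class adds at most $1/n$ to the error. The error is therefore at most $\max\{\eps,\,J/(J+1)+\kappa/n\}$, which equals $\eps$ for large $n$. \qed

\section{Proof of Theorem~\ref{th:spec}}\label{app:spec}
Let $I$ be uniform on $[1:n]$, let $\omega$ be uniform on $[-\pi,\pi]$, and write $\Psi=\Psi(\omega)$. The water levels are determined by
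\[
\E[\beta-\sigma_I^2]_+=\E[\beta_\infty-\Psi]_+=\Lambda,\qquad
\E[\alpha-\sigma_I^2]_+=\E[\alpha_\infty-\Psi]_+=\Omega+\Lambda .
\]
The function $b\mapsto\E[b-\Psi]_+$ is convex and vanishes at zero. Its slope is therefore bounded away from zero near $\beta_\infty$ and $\alpha_\infty$.

\subsection*{Part 1}
Szeg\H{o}'s theorem for integrable symbols \cite{TZ} states that $\E f(\sigma_I^2)\to\E f(\Psi)$ for every continuous $f$ with compact support. Hence the water levels converge, $C_n\to C$, $V_n\to V$, and $B_n/n\to\E(\Psi^2[\beta_\infty-\Psi]_+^2)$. The last limit is positive under the stated hypothesis. That hypothesis holds when $\Psi>0$ almost everywhere, because $\Lambda>0$. Now apply Theorems~\ref{th:rand} and~\ref{th:det}.

\subsection*{Part 2}
We use a probabilistic form of the trace estimate of Laptev and Safarov \cite{LS}. Let $\hat u_1,\ldots,\hat u_n$ be the Fourier transforms of orthonormal eigenvectors of the Toeplitz matrix. Given $I=i$, draw $\omega$ with density $|\hat u_i(\omega)|^2/2\pi$. Since $\sum_i|\hat u_i|^2=n$, the marginal of $\omega$ is uniform. Moreover,
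\begin{equation}\label{eq:couple}
\E(\Psi\mid I)=\sigma_I^2,\qquad\E(\Psi-\sigma_I^2)^2=\sum_kr_k^2-\frac1n\tr K^2=\frac{D_n}n .
\end{equation}
Thus $\E f(\Psi)-\E f(\sigma_I^2)$ is $O(\sqrt{D_n/n})$ if $f$ is Lipschitz, and $O(D_n/n)$ if $f'$ is Lipschitz. The first bound shows that $\alpha-\alpha_\infty$ and $\beta-\beta_\infty$ are $O(\sqrt{D_n/n})$. The same then holds for $V_n-V$, since the summand of $V_n$ is Lipschitz in $(\sigma_i^2,\alpha,\beta)$.

Let $\ell_b(x)=\log\max(b,x)-[b-x]_+/b$. Then $\partial_x\ell_b=1/\max(b,x)$ and $\partial_b\ell_b=[b-x]_+/b^2$. The function
\[
(a,b)\mapsto\frac12\Big(\E\ell_a(\sigma_I^2)+\frac{\Omega+\Lambda}a-\E\ell_b(\sigma_I^2)-\frac\Lambda b\Big)
\]
equals $C_n$ at $(\alpha,\beta)$. Its gradient vanishes there and is Lipschitz nearby. The same function, with $\Psi$ in place of $\sigma_I^2$, equals $C$ at $(\alpha_\infty,\beta_\infty)$. With $G=\frac12(\ell_{\alpha_\infty}-\ell_{\beta_\infty})$, we obtain
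\begin{equation}\label{eq:gap}
C-C_n=\E G(\Psi)-\E G(\sigma_I^2)+O\big((\alpha-\alpha_\infty)^2+(\beta-\beta_\infty)^2\big).
\end{equation}
Since $G'$ is Lipschitz, this is $O(D_n/n)$. Therefore
\begin{equation}\label{eq:Rn}
R_n(\eps)=nC+\sqrt{nV}\,\Phi^{-1}(\eps)+O(1+D_n),
\end{equation}
and part 2 follows from Theorems~\ref{th:rand} and~\ref{th:det}.

\subsection*{Part 3}
Here $D_n=O(1)$. By \eqref{eq:Rn} and part 1, it suffices to show that $\Pr(0<\Psi<\beta_\infty)>0$. Otherwise, $f=\min(\Psi/\beta_\infty,1)$ is an indicator function. It is not constant, since $r_0>0$ and $\Lambda>0$. The function
\[
d(t)=\norm{f(\cdot+t)-f}_2^2=\norm{f(\cdot+t)-f}_1
\]
is continuous, subadditive, and not identically zero. Hence $d(t)\geq ct$ for small $t>0$, and $\int_0^1d(t)t^{-2}dt=\infty$. But $d(t)\leq\beta_\infty^{-2}\norm{\Psi(\cdot+t)-\Psi}_2^2$. By Parseval's identity, the integral is at most $\kappa\sum_k|k|r_k^2$, a contradiction. \qed

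\section{Proof of Theorem~\ref{th:eps}}\label{app:eps}
\subsection{Achievability Proof}
Theorem~\ref{th:det} and $C_n\to C$ cover all cases except an integer ratio $\lambda=J\geq2$. For that case, we solve a finite selection game. Let $\Bset=\{\pm d^{-1/2}\}^d$ be the set of \emph{tags}. Let $\Tset$ be a finite subset of $\{t\in\mathbb{R}^d:\norm{t}^2\leq J+1/d\}$ that is invariant under sign changes of the coordinates.

\begin{lemma}\label{le:tag}
Let $J\geq2$. There is a randomized rule that observes $J+1$ tags and a vector $w$, and selects one of the tags, with the following property. Fix any false tags $b_1,\ldots,b_J\in\Bset$ and any $t\in\Tset$. Let the true tag $b_0$ be uniform on $\Bset$, and let $w=b_0+t$. For every fixed order of presentation, the rule selects the position of $b_0$ with probability at least $1/J-o(1)$ as $d\to\infty$, uniformly in $\Tset$.
\end{lemma}
\begin{proof}
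Consider the rules that commute with permutations of the tags and are invariant under simultaneous sign changes of the coordinates. They form a compact convex set. By the minimax theorem, it suffices to find such a rule for each distribution of $(b_1,\ldots,b_J,t)$, and we may take that distribution to have the same symmetries. It is then enough to find any rule with the required success probability when the order of presentation is uniformly random, since averaging that rule over the symmetries preserves this probability.

The observer knows $u=\sum_{j=0}^Jb_j-w=\sum_{j=1}^Jb_j-t$, which is independent of $b_0$. Call a tag \emph{marked} if $|\ip u{b_j}|>d^{-3/8}\norm{u}$. By Chebyshev's inequality, $b_0$ is marked with probability at most $d^{-1/4}$. Let $\Eset$ be the event that no false tag is marked. On $\Eset$,
\[
\norm{t}^2\geq\Big\lVert\sum_{j=1}^Jb_j\Big\rVert^2+\norm{u}^2-2Jd^{-3/8}\norm{u}\geq\Big\lVert\sum_{j=1}^Jb_j\Big\rVert^2-J^2d^{-3/4},
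\]
hence
\begin{equation}\label{eq:half}
\sqrt d\,\Big(\Big\lVert\sum_{j=1}^Jb_j\Big\rVert^2-J\Big)\leq(J^2+1)d^{-1/4}.
\end{equation}
For independent uniform tags, the left side is a normalized sum of $d$ i.i.d.\ centered variables, which are nondegenerate because $J\geq2$. So the set defined by \eqref{eq:half} has uniform measure $a_d\to\frac12$.

Let $f$ be the density of $(b_1,\ldots,b_J)$ on the event $\Eset$, with respect to the uniform measure; its integral is $\Pr(\Eset)$. The rule is as follows. If some tag is marked, choose uniformly among the unmarked tags, if there are any. Otherwise, choose a position $j$ that maximizes $f(b_{-j})$, where $b_{-j}$ denotes the other $J$ tags. The success probability is at least
\begin{equation}\label{eq:tagsucc}
\frac{1-\Pr(\Eset)}J+\frac{\E\max_jf(b_{-j})}{J+1}-d^{-1/4}.
\end{equation}
In this expectation, and in the rest of the proof, all $J+1$ tags are independent and uniform.

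Let $A=\{f>y\}$, $y\geq0$, be a nonempty level set. Its measure $a$ is at most $a_d$. The function $1_A$ is symmetric and invariant under sign changes. These act transitively on $\Bset$, so the conditional expectation of $1_A$ given one tag is constant. Thus the Hoeffding decomposition \cite{ES} of $1_A$ has no component of order one. If $W_k$ is the total squared norm of its components of order $k$, then for $i\neq j$,
\[
\E\,1_A(b_{-i})1_A(b_{-j})=\sum_{k=0}^J\Big(1-\frac kJ\Big)W_k\leq a^2+\Big(1-\frac2J\Big)(a-a^2).
\]
For $L=\sum_{j=0}^J1_A(b_{-j})$, this gives $\E L^2\leq(J+1)a(J-1+2a)$. Consequently,
\[
\Pr(L>0)\geq\frac{(\E L)^2}{\E L^2}\geq\frac{(J+1)a}{J-1+2a_d}.
\]
Integrating over $y$ shows that the middle term of \eqref{eq:tagsucc} is at least $\Pr(\Eset)/(J-1+2a_d)$. Since $a_d\to\frac12$, the lemma follows.
\end{proof}

Now let $\Lambda=J\Omega$ and $\eps>1-1/J$. Choose $d$ so that the probability in Lemma~\ref{le:tag} is at least some $p\in(1-\eps,1/J)$. Fix a small $\rho>0$. Reserve the $d$ coordinates of smallest noise variance for the tag; these variances are at most $2\nu$. On the other $n-d$ coordinates, apply Lemma~\ref{le:list} with constraints $(1-\rho)\Omega$ and $(1+\rho)\Lambda$, with error $\frac14$, and with a small $\delta$. The ratio of these constraints has integer part $J$.

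\emph{Encoding:} Give each message $m$ an independent uniform tag $b_m$, in addition to its label $\zeta_m$. Send $\sqrt{n\rho\Omega}\,b_m$ on the reserved coordinates. The total energy is at most $n\Omega$.

\emph{Decoding:} Divide the output on the reserved coordinates by $\sqrt{n\rho\Omega}$, and round it down to a fine cubic lattice that contains $\Bset$ and does not depend on $n$. This gives $w=b_m+t$, where $t$ is independent of the message and of the other outputs. Let $\Tset$ be the set of lattice points with $\norm{t}^2\leq J+1/d$. If $|\Lset|=J+1$, select by Lemma~\ref{le:tag}. Otherwise, select uniformly. In both cases use the seed of Appendix~\ref{app:select}.

\emph{Analysis of Probability of Error:} A representative of type (a) gives success probability at least $\frac34$. For type (b), repeat the argument of Appendix~\ref{app:select} with $(\zeta_m,b_m)$ in place of $\zeta_m$, for each fixed $t\in\Tset$. It yields labels and tags with success probability at least $p-\kappa/n$, simultaneously for all such representatives and all $t\in\Tset$.

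It remains to handle $t\notin\Tset$. If the representative does not have $J$ pairwise nearly orthogonal heavy codewords, then the lists in (b) have size at most $J$, and $t$ plays no role. If it does, then \eqref{eq:energy} and the choice of representatives show that the jammer spends energy at least $n(J(1-\rho)\Omega-O(\delta)-o(1))$ outside the reserved coordinates. At most $n\rho\Omega(J+O(\delta/\rho)+o(1))$ is left for the tag. For small $\delta$ and a fine lattice, it follows that $\Pr(t\in\Tset)\to1$.

Thus the error is at most $\eps$ for large $n$. Removing $d$ eigenvalues does not change their limiting distribution. The rate therefore tends to the value of $C$ under the constraints $(1-\rho)\Omega$ and $(1+\rho)\Lambda$. Letting $\rho\to0$ gives $\mathbb{C}_\eps\geq C$. \qed

\subsection{Converse Proof}
Theorem~\ref{th:rand} gives $\mathbb{C}_\eps\leq C$. If $\lambda\geq1$, the jammer can send a uniformly chosen codeword, as in \cite{BBT,CN91,PS}. The output is then symmetric in the two messages, so $\eps\geq\frac12(1-1/M)$. This bounds $M$ for $\eps<\frac12$.

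For the remaining bound, we may assume that $\lambda$ exceeds an absolute constant, by taking $\kappa_1$ large. All constants below are absolute. Center the codebook and divide it by $\sqrt{n\Omega}$. The resulting words $x_m$ have norm at most $2$, and their covariance has trace at most $1$. Let $E$ be the span of the eigenvectors with eigenvalue above $\lambda^{-1/2}$, so that $\dim E\leq\lambda^{1/2}$. Write $x_m=x_m'+x_m''$, with $x_m'\perp E$ and $x_m''\in E$.

Let $k=\lfloor\lambda-2\lambda^{7/8}\rfloor$. Draw independent uniform messages $m_1,\ldots,m_k$, and an independent centered Gaussian vector $G$ in $E$ with variance $\lambda^{1/4}$ per dimension. Put
\[
S=\sqrt{n\Omega}\,\Big(\sum_{j=1}^kx'_{m_j}+G\Big).
\]
The squared norm of $\sum_jx'_{m_j}$ has mean at most $k$ and variance at most $4k+2k^2\lambda^{-1/2}$. Also $\E\norm{G}^2\leq\lambda^{3/4}$. By Chebyshev's and Markov's inequalities, $S$ is admissible with probability $1-O(\lambda^{-1/8})$. A code with error $\eps$ therefore succeeds against $S$ with probability at least $(1-\eps)(1-O(\lambda^{-1/8}))$.

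Let $m_0$ be the true message. Reveal $m_0,\ldots,m_k$ to the receiver in random order, together with $x''_{m_0}+G$. The channel output can be simulated from this information. Unless $m_0$ is repeated, which has probability at most $k/M$, correct decoding identifies its position. Let $L_j$ be the density of $x''_{m_j}+G$ with respect to the law of $G$. Under the law of $G$, we have $\E L_j^p\leq\exp(2p^2\lambda^{-1/4})$ for $p\geq1$. Taking $p=\lambda^{1/8}$, the probability of identifying the position is at most
\[
\frac{\E\max_jL_j}{k+1}\leq\frac{(k+1)^{1/p}\exp(2p\lambda^{-1/4})}{k+1}=\frac{1+O(\lambda^{-1/8}\log\lambda)}\lambda .
\]
Hence $1-\eps\leq(1+\kappa_1\lambda^{-1/9})/\lambda+2\lambda/M$, which bounds $M$ in the stated range. \qed

\section{Analysis of Examples~\ref{ex:sing} and~\ref{ex:jump}}\label{app:ex}
\subsection*{Example~\ref{ex:sing}}
Here $\beta=1$ and $\alpha=3$. The set $\Aset$ consists of the noiseless coordinates, with $h_i=\frac13$ on $\Aset$ and $h_i=\frac1{12}$ elsewhere. The upper bound is Theorem~\ref{th:rand}. For the lower bound, use the ensemble of Appendix~\ref{app:rand} without rounding. Put $t(x,y)=n\Lambda-\norm{y_\Aset-x_\Aset}^2$, and decode with
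\[
q(x,y)=\imath_0(x,y)-\tfrac18t(x,y)+\tfrac12\log n\quad\text{if }t(x,y)\geq0,
\]
and $q(x,y)=-\infty$ otherwise.

For the true codeword, $t=n\Lambda-\norm{s_\Aset}^2\geq\norm{s_{\Aset^c}}^2$ is not random. By \eqref{eq:var} and \eqref{eq:mean}, the polynomial $F=\imath_0-t/8-nC_n$ has $\E_0F\geq t/8$ and $|\Delta|\leq\kappa t/n$. Thus $\E_0F\geq cn\Delta^2\geq n\theta\Delta-\kappa n\theta^2$, and Lemma~\ref{le:tilt} applies to the constant family $F_\theta=F$.

Now let $y$ be spread, and consider the Gaussian law in \eqref{eq:change}. We have $\imath_0=\text{const}+t/2-t'/4$, where $t'=\norm{y_{\Aset^c}-X_{\Aset^c}}^2$. By Lemma~\ref{le:anti}, $t'$ falls in any unit interval with probability $O(n^{-1/2})$. Given $X_{\Aset^c}$, the pair $(\norm{X}^2,t)$ has density $O(1/n)$. So the probability that $\Sset$ holds and that $t$ and $\imath_0$ lie in prescribed unit intervals is $O(n^{-3/2})$. The change of measure gives
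\[
\Pr(q(\bar X,y)\geq b)\leq\kappa\sqrt n\sum_{j,l\geq0}n^{-3/2}e^{-(b-\frac12\log n+j/8+l)}\leq\kappa e^{-b}/\sqrt n .
\]
Hence \eqref{eq:rcu} holds with $\gamma$ increased by $\frac12\log n$, which proves the claim. \qed

\subsection*{Example~\ref{ex:jump}}
Here $\beta_\infty=1$ and $D_n\asymp\log n$. In the coupling \eqref{eq:couple}, $\Psi$ takes two values. Thus $\E(f(\Psi)\mid I)$ is the value at $\sigma_I^2$ of the chord of $f$ over $[\frac12,2]$, and $\E(\sigma_I^2-\frac12)(2-\sigma_I^2)=D_n/n$.

A Lipschitz function differs from its chord by $O((x-\frac12)(2-x))$. Therefore $\alpha-\alpha_\infty$, $\beta-\beta_\infty$, and $V_n-V$ are all $O(D_n/n)$. The function $G$ in \eqref{eq:gap} is convex and not affine on $[\frac12,2]$, so it lies below its chord by at least $c(x-\frac12)(2-x)$. By \eqref{eq:gap}, $C-C_n\asymp D_n/n$. \qed

\end{document}
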